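\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\A}{\mathcal{A}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\Fr}{\mathcal{P}}
\newcommand{\Hy}{\mathcal{H}}
\newcommand{\rk}{\mathrm{rk}}
\newcommand{\Test}{\textsc{Test}}

\begin{document}

\title{On Active Learning of Minimal History-Deterministic\\ Co-Büchi Automata in Polynomial Time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the learning of $\omega$-automata from membership and equivalence queries. We prove that the minimal history-deterministic co-Büchi automaton of an unknown language can be learned in expected polynomial time, using only hypotheses from this class. These automata can be exponentially smaller than deterministic ones. The main step is a local search that shortens an ultimately periodic word by membership queries while preserving prescribed factors. The algorithm extends to chains of such automata, which represent all regular $\omega$-languages, and it is polynomial for each fixed length of the chain. Finally, we obtain a version with don't care words that makes no assumption on their right-congruence.
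\end{abstract}

\section{Introduction}

For finite words, minimization and active learning go together. A regular language has a unique minimal deterministic finite automaton (DFA), and Angluin's algorithm finds it in polynomial time from membership and equivalence queries \cite{Ang87}. The same holds for weak deterministic Büchi automata \cite{MP95}. Löding and Stachon \cite{LS22} extend the learning algorithm for this class to don't care sets with trivial right-congruence. They also point out that no other class of $\omega$-automata was known to have a polynomial time learner with standard queries.

Weak automata are learnable because their states are the classes of the right-congruence of the language. For a language like ``finitely many $b$'' this congruence has a single class. Moreover, minimization is NP-hard for deterministic Büchi, co-Büchi and parity automata \cite{Sch10,AE25}.

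On the side of minimization, history-deterministic co-Büchi automata (HDCA) with acceptance on transitions overcome this limit. They can be exponentially smaller than deterministic co-Büchi automata \cite{KS15}, and yet they have canonical minimal forms that are computable in polynomial time \cite{AK22}. They are the building blocks of chains of co-Büchi automata \cite{ES22,Ehl26} and the starting point of layered automata \cite{CLW26}, two recent canonical models for all regular $\omega$-languages. Löding and Walukiewicz \cite{LW25} describe the minimal HDCA by a congruence and derive a passive learner, which identifies it from a suitably chosen sample. The question of this paper is whether it can also be learned actively, from a teacher whose counterexamples need not be helpful.

Published active learners beyond weak automata either use another measure of size or need more information. The algorithms in \cite{AF16,LST24,BLLS25} work with families of DFAs, which can be exponentially larger than a deterministic automaton for the language. The algorithm in \cite{AAF20} is polynomial in the size of a strongly unambiguous Büchi automaton, which is also incomparable with the size of a deterministic one, and its hypotheses are weighted automata. The algorithm in \cite{MO22} uses additional queries about the structure of the target automaton. General nondeterministic Büchi automata are not learnable in polynomial time under cryptographic assumptions \cite{AAF20}.

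\medskip
We prove the following results.
\begin{itemize}
\item The minimal HDCA of a language can be learned in expected polynomial time from ordinary membership and equivalence queries. All hypotheses are HDCA.
\item For each fixed $d$, the same time bound holds for chains of $d$ HDCA. Every regular $\omega$-language is accepted by a chain of some length.
\item The result for chains carries over to don't care sets that are themselves given by chains of fixed length.
\end{itemize}
The algorithm is randomized, but its output is always correct. The degree of the polynomial grows with $d$, and we do not obtain a polynomial bound for chains of unbounded length.

The proof uses several known ideas. As in \cite{LW25}, we consider the finite words that can be extended to an accepted loop, and we look for a context that singles out one state. We build this context by random extensions, in the way Rivest and Schapire \cite{RS93} build homing sequences. The alternating sequences in Section~\ref{sec:loops} are a form of Wagner's chains \cite{Wag79}. The new difficulty is that the words which close a loop can grow by a polynomial factor with each extension. We prevent this by a local search that lowers the mean length of blocks.

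Section~\ref{sec:prelim} fixes the terminology. Section~\ref{sec:loops} states the main theorem and reduces the queries to loops. Section~\ref{sec:short} presents the local search, and Section~\ref{sec:comp} uses it to learn single components of the target. Section~\ref{sec:alg} assembles the algorithm, and Section~\ref{sec:concl} lists open problems.

\section{Preliminaries}\label{sec:prelim}

Fix an alphabet $\Sigma$. A \emph{transition system} is a finite set of states with a partial deterministic transition function. We write $qw$ for the state reached from $q$ by the word $w$. If it is defined, we say that $q$ \emph{can read} $w$. An $\omega$-word can be read if all its prefixes can. A \emph{homomorphism} is a map $\pi$ between transition systems with $\pi(qa)=\pi(q)a$ whenever $qa$ is defined, and we then say that $q$ lies \emph{over} $\pi(q)$. A \emph{path} is a pair $(q,w)$ such that $qw$ is defined. It is a \emph{loop} if $w\neq\epsilon$ and $qw=q$. We omit $q$ if it is clear from the context. A state $q$ is \emph{$v$-periodic} if $qv^k=q$ for some $k\ge1$.

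A \emph{co-Büchi automaton} is a complete nondeterministic automaton in which each transition is either \emph{safe} or \emph{rejecting}. A run is accepting if it takes finitely many rejecting transitions. The automaton is an HDCA if the next transition can be chosen, depending only on the input read so far, such that the resulting run is accepting for every word in the language. We use two known facts \cite{KS15,AK22}.
\begin{itemize}
\item For each HDCA there is an equivalent one with at most as many states that has the following properties. Each state has at most one safe transition per letter, and $L(q')=a^{-1}L(q)$ for each $a$-transition from $q$ to $q'$. Here $L(q)$ is the language accepted from $q$.
\item An equivalent minimal HDCA can be computed in polynomial time from a given HDCA.
\end{itemize}

A \emph{chain of length $d$} is a sequence of HDCA $\A_1,\dots,\A_d$ with $L(\A_1)\supseteq\dots\supseteq L(\A_d)$. Its size is the total number of states. It accepts a word if an odd number of the $\A_i$ accept it, so a chain of length one is just an HDCA. The convention in \cite{ES22} uses even numbers, which complements the language. A deterministic parity automaton with $n$ states and $d$ priorities has an equivalent chain of length at most $d$, with at most $n$ states in each member \cite{ES22,Ehl26}.

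A learner for a target language $L$ can ask two kinds of queries. A \emph{membership query} asks whether $uv^\omega\in L$, with $u$ and $v$ written out in full. An \emph{equivalence query} submits a hypothesis. The teacher either confirms it or returns a pair $(u,v)$ such that the hypothesis is wrong on $uv^\omega$. The choice of this counterexample may depend on the entire past. Throughout, $m$ is a bound on $|uv|$ for all counterexamples. The learner knows neither $m$ nor the size of the target.

\section{Ranked systems and loop queries}\label{sec:loops}

In this section we bring targets and hypotheses into a common form, and we deal with the finite prefixes of ultimately periodic words. We first state the main result.

\begin{theorem}\label{thm:main}
\begin{enumerate}[(a)]
\item There is a randomized algorithm that learns every language accepted by an HDCA with $n$ states in expected time polynomial in $n$, $|\Sigma|$ and $m$. Its hypotheses are HDCA, and it returns a minimal HDCA for the language.
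\item For each fixed $d$, there is a randomized algorithm that learns every language accepted by a chain of length $d$ and size $n$ in expected time polynomial in $n$, $|\Sigma|$ and $m$. Its hypotheses are chains of length $d$.
\end{enumerate}
In both cases, the expected number of equivalence queries is polynomial in $n$ alone.
\end{theorem}

The theorem follows from Lemma~\ref{lem:ranked} and Theorem~\ref{thm:ranked}, with a final minimization for (a). We treat both parts together. For (a) it suffices to read everything with $d=1$.

A \emph{ranked system} is a transition system $\G$, whose states we call \emph{vertices}, with the following additional structure.
\begin{itemize}
\item Each vertex $q$ has a rank $\rk(q)\in\{0,\dots,d\}$, and transitions preserve the rank.
\item The vertices of rank $0$ form a complete transition system with an initial vertex $b_0$.
\item There is a homomorphism from $\G$ to this system that is the identity on the vertices of rank $0$.
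\end{itemize}
For a vertex $b$ of rank $0$ and $\alpha\in\Sigma^\omega$, consider all factorizations $\alpha=x\alpha'$ and all vertices over $bx$ that can read $\alpha'$. Let $\rk(b,\alpha)$ be the largest rank of such a vertex. The system accepts $\alpha$ if $\rk(b_0,\alpha)$ is odd. This is a simplified variant of the layered automata of \cite{CLW26}.

\begin{lemma}\label{lem:ranked}
A chain of length $d$ and size $n$ has an equivalent ranked system with at most $(n+1)n^d$ vertices. Conversely, a ranked system can be translated in polynomial time into an equivalent chain of length $d$.
\end{lemma}
\begin{proof}
Bring each $\A_i$ into the form described in Section~\ref{sec:prelim}. Then $L(\A_i)$ has at most $n$ residuals $u^{-1}L(\A_i)$. The vertices of rank $0$ are the tuples $b$ of such residuals, with the natural transitions. The vertices of rank $i$ over $b$ are the pairs $(b,q)$ where $q$ is a state of $\A_i$ and $L(q)$ is the $i$th entry of $b$. They follow the safe transitions of $\A_i$. A word is in $L(\A_i)$ iff one of its suffixes can be read from a vertex of rank $i$ over the tuple reached by the prefix. So its rank is the number of automata that accept it.

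For the converse, let the states of $\A_i$ be the vertices of rank $0$ or at least $i$, with initial state $b_0$. The transitions between vertices of rank at least $i$ are safe. Add rejecting $a$-transitions from every state over $b$ to every state over $ba$. Then $\A_i$ accepts the words of rank at least $i$.

History-determinism follows by the usual argument \cite{KS15,LW25}. Take the safe transition if there is one. Otherwise move to the end of a safe path, over the current run of the rank $0$ part, that reads a longest possible suffix of the input so far. Suppose there is an infinite such path from position $t$. Then all later choices follow paths that start at position $t$ or earlier. There are finitely many of these, and each is abandoned at most once.
\end{proof}

From now on, $d$ is fixed and the target $L$ is accepted by a ranked system $\G$ with at most $N$ vertices. Until the end of Section~\ref{sec:alg} we assume that the learner knows $N$.

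If a vertex $q$ can read $v^N$, then $qv^N$ is $v$-periodic. Hence $\rk(b,v^\omega)$ is the largest rank of a vertex over some $bv^i$ that can read $v^N$, and this rank is attained by a $v$-periodic vertex.

\medskip
The learner approximates the right-congruence of $L$ by a closed observation table, as in \cite{MP95}. Its rows are pairwise different and are indexed by a prefix-closed set of words. Its columns are ultimately periodic words. The table defines a complete transition system $\R$ with at most $N$ states, in which each state $r$ has a representative $u_r$.

A \emph{conflict} consists of two words $u,u'$ that lead to the same state $r$, and an ultimately periodic $\alpha$ such that exactly one of $u\alpha,u'\alpha$ is in $L$. On a conflict, the learner adds the columns $x\alpha$ for all suffixes $x$ of $u$ and $u'$. This yields a new state. Otherwise, induction along $u$ and $u'$ would show that $u\alpha$ and $u'\alpha$ both agree with $u_r\alpha$. The learner then discards everything except this table and starts again. So there are at most $N$ \emph{phases}, and we describe a single phase, in which $\R$ is fixed.

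The learner keeps a set $U$ of words, initially the representatives, and a list of loops of $\R$. To \emph{ask} a loop $(r,v)$, it adds the loop to the list and adds $u_rx$ to $U$ for all prefixes $x$ of $v^N$. It then makes a membership query for $uw^\omega$, for each listed loop $(r',w)$ and each $u\in U$ that leads to $r'$. Two different results for the same loop give a conflict and end the phase. Otherwise the common result for $(r,v)$ is its \emph{answer}, which is $1$ for ``yes'' and $0$ for ``no''.

Call a pair $(r,b)$ \emph{known} if some $u\in U$ leads to $r$ in $\R$ and satisfies $b_0u=b$. This notion is only used in the analysis. Every asked loop $(r,v)$ with answer $c$ has two properties.
\begin{enumerate}[(K1)]
\item If $(r,b)$ is known, then $\rk(b,v^\omega)\equiv c \pmod 2$.
\item There is $b$ such that $(rx,bx)$ is known for all prefixes $x$ of $v^\omega$.
\end{enumerate}
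For (K2) take $b=b_0u_r$, and note that all these pairs already occur along $v^N$.

\medskip
A \emph{frame} is a transition system $\Fr$ with a homomorphism to $\R$. Asking a loop of $\Fr$ means asking its image in $\R$. A \emph{point at $s$} is a state $(s,q)$ of the product $\Fr\times\G$. It has the rank of $q$, and it is known if the pair over which $s$ and $q$ lie is known. There are at most $N$ points at each state, and at most
\[ M:=N\cdot|\Fr| \]
points in total.

Let $p=(s,q)$ be a point with $q$ over $b$. A word $w$ \emph{clears} $p$ if $pw$ is defined and no vertex over $b$ of rank greater than $\rk(q)$ can read $w$. If $w$ clears $px$ and $pxwy$ is defined, then $xwy$ clears $p$.

\begin{lemma}\label{lem:cycle}
Let $(s,v)$ be an asked loop of a frame, with answer $c$.
\begin{enumerate}[(a)]
\item There are a point $p$ at $s$ and $1\le k\le N$ with $pv^k=p$ such that every point on this cycle is known, has rank of parity $c$, and is cleared by the next $N|v|$ letters along the cycle.
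\item If $p$ is a known point at $s$ such that $pv=p$ and $v$ clears $p$, then the rank of $p$ has parity $c$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (a), take $b$ from (K2), and a $v$-periodic vertex $q$ of rank $\rk(b,v^\omega)$ over some $bv^i$. Let $p=(s,q)$. The points on its cycle are known by (K2), and their rank has parity $c$ by (K1). A vertex that can read $N$ copies of a rotation of $v$ can read infinitely many. So a vertex that violates the last claim would contradict the definition of $\rk(b,v^\omega)$.

For (b), let the vertex of $p$ lie over $b$. Then $bv=b$, and $\rk(b,v^\omega)$ is the rank of $p$ because $v$ clears $p$. Now apply (K1).
\end{proof}

A sequence of asked loops $z_1,\dots,z_l$ is \emph{alternating} if two conditions hold for each $i<l$. The answers of $z_i$ and $z_{i+1}$ differ, and the image of the path $z_i^N$ in $\R$ is a subpath of the image of $z_{i+1}$.

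\begin{lemma}\label{lem:alt}
If an alternating sequence has length $l$ and its last loop has answer $c$, then $l+c\le d+1$.
\end{lemma}
\begin{proof}
We find, for $i=l,\dots,1$, a vertex $b^{(i)}$ that satisfies (K2) for $z_i$, such that the ranks $\rk(b^{(i)},z_i^\omega)$ strictly increase. Take $b^{(l)}$ from (K2). By (K1), its rank on $z_l^\omega$ is at least $c$.

Given $b^{(i+1)}$, take a vertex of rank $\rk(b^{(i+1)},z_{i+1}^\omega)$ over some $b^{(i+1)}z_{i+1}^j$ that can read $z_{i+1}$. Follow it to the start of the subpath $z_i^N$, where it lies over some $b^{(i)}$. The pairs along this subpath are known, so $b^{(i)}$ satisfies (K2) for $z_i$. The vertex reached can read $z_i^N$, so $\rk(b^{(i)},z_i^\omega)\ge\rk(b^{(i+1)},z_{i+1}^\omega)$. By (K1) the two ranks have different parity, and the inequality is strict. It follows that $c+l-1\le d$.
\end{proof}

\section{Shortening of loops}\label{sec:short}

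In this section and the next one we fix a frame $\Fr$ and a value $c\in\{0,1\}$. Given a long loop with answer $c$, we want to find a short one that still contains certain factors. For HDCA, the only case needed is $\Fr=\R$ and $c=1$.

We begin with the idea. One would like to delete a factor on which a run of $\G$ returns to the same vertex. But the run on $v^\omega$ may close only after $k$ passes through $v$, and a factor that is a cycle in one pass need not be a cycle in the others. Deleting it from a single pass of $v^k$ is sound, but it makes the word almost $k$ times longer. We therefore work with concatenations of many blocks and lower their \emph{mean} length. A counting argument shows that the number of blocks can be kept polynomial at a cost of less than one letter, while each deletion gains at least one letter.

For $d>1$ there is a second problem, because a shorter loop may have a higher rank. We use guards to bound how often this happens.

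\medskip
A \emph{guard of generation $i$} is a path $z^N$ of $\Fr$, where $z$ is a loop with answer $c$ that ends an alternating sequence of length $2i+1$. By Lemma~\ref{lem:alt}, generations are at most $d/2$. In particular, only generation $0$ exists for $d=1$.

A \emph{marked loop} is a loop $Z$ of $\Fr$ with two or three disjoint marked factors. The first is a prefix and the last is a guard. The unmarked parts following these factors are the \emph{gaps}. A \emph{cut} deletes a factor of a gap that is a loop of $\Fr$ at its position. A \emph{block} is a marked loop obtained from $Z$ by any number of cuts. It is \emph{short} if all its gaps have length less than $M$.

\begin{lemma}\label{lem:search}
Let $Z$ be a marked loop with answer $c$ whose guard has generation $i$. By asking polynomially many loops, and in time polynomial in $N$, $M$ and $|Z|$, one can find a loop with answer $c$ of one of the following kinds:
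\begin{enumerate}[(1)]
\item a concatenation of at most $N$ short blocks;
\item a loop $z'$ of length at most $4N^4|Z|^2$ that starts with a block, such that $z'^N$ is a guard of generation $i+1$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\ell=|Z|$ and $T=2N^2\ell$. We maintain a concatenation $Y=X_1\cdots X_t$ of $t\le T$ blocks that has answer $c$, starting with $Y=Z$. Its \emph{mean} is $\mu=|Y|/t$. Extend the sequence of blocks periodically. A \emph{candidate} is a nonempty concatenation of at most $T$ consecutive blocks of this sequence, with at most one further cut applied. There are polynomially many candidates, and we ask all of them.

If a candidate with answer $c$ consists of at most $N$ short blocks, we return it. Otherwise, if a candidate with answer $c$ has mean less than $\mu$, it replaces $Y$ and we repeat. There are at most $T^2\ell$ possible means. So we either return, or we arrive after polynomially many steps at a loop $Y$ to which neither rule applies. We show that we then find a loop of kind (2).

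Take the cycle for $Y$ from Lemma~\ref{lem:cycle}(a), and let $p_j$ be its point after $j$ blocks. All $p_j$ are at the same state, so they take at most $N$ values. Let
\[ \Delta(j)=\sum_{\nu=1}^{j}(|X_\nu|-\mu). \]
This function is periodic. We claim that there are $j<j'\le j+T$ with
\[ p_j=p_{j'}\quad\text{and}\quad \Delta(j')-\Delta(j)<1. \tag{$*$} \]
Assume not. Let $j_0$ maximize $\Delta$, and consider the indices $j_0,\dots,j_0+T$. In this window, $\Delta$ grows by at least $1$ between any two occurrences of the same point.

An index $j$ in the window can be reached from $j_0$ by alternating two moves. The first jumps to the last occurrence of the current point up to $j$, and does not decrease $\Delta$. The second advances by one block, and decreases $\Delta$ by at most $\ell$. The second move is used at most $N$ times, because it leaves a point for good. So $\Delta(j)\ge\Delta(j_0)-N\ell$ throughout the window. On the other hand, some point occurs at least $2N\ell+1$ times in the window, and $\Delta$ grows by at least $2N\ell$ from its first to its last occurrence. This contradicts the choice of $j_0$ and proves $(*)$.

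By $(*)$, the word $X_{j+1}\cdots X_{j'}$ leads from $p_j$ back to $p_j$ and has length less than $\mu(j'-j)+1$. If one of its blocks is not short, then a point repeats inside a gap. The corresponding cut gives a candidate with mean less than $\mu$ that still leads from $p_j$ to $p_j$. If all its blocks are short, then at most $N$ consecutive ones among them lead from some point of the cycle back to itself. In both cases we have a candidate $f$ and an index $\nu$ with $p_\nu f=p_\nu$, and one of the two rules would apply to $f$ if its answer were $c$. So its answer is $1-c$.

Let $Y'$ be the rotation of $Y$ that starts after $\nu$ blocks, and let $k\le N$ be such that $p_\nu Y'^k=p_\nu$. The loop
\[ z'=f^N\,Y'^{kN} \]
leads from $p_\nu$ to $p_\nu$, and it clears $p_\nu$ because $Y'^N$ does. By Lemma~\ref{lem:cycle}(b) its answer is $c$.

We ask all loops of this form, for all candidates $f$ with answer $1-c$, all rotations $Y'$ of $Y$ by whole blocks, and all $1\le k\le N$. We return one with answer $c$. Whichever it is, $f$ contains the guard $z^N$ of $Z$, and $z'$ contains $f^N$. So $f,z'$ extend the alternating sequence that ends in $z$, and $z'^N$ is a guard of generation $i+1$. Finally, $|z'|\le(N+N^2)T\ell\le4N^4\ell^2$.
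\end{proof}

To \emph{shorten} a marked loop, we apply Lemma~\ref{lem:search} repeatedly. After outcome (2) we continue with $z'^{N+1}$, which also has answer $c$. Its first block keeps all marks except the old guard, and the suffix $z'^N$ becomes the marked guard. Outcome (1) occurs after at most $d/2$ repetitions.

The result is a loop with answer $c$ that consists of at most $N$ short blocks. Each of them contains the original marked factors, except that the guard may have been replaced by one of a higher generation.

\section{Learning of components}\label{sec:comp}

In this section we use the shortening procedure to answer queries about finite words, and we run a learner for DFAs on these answers.

For the frame $\Fr$ and the value $c$, the learner keeps a \emph{pool} of paths of $\Fr$, initially empty. Each pool path has a distinguished guard inside it, whose generation is also the generation of the path. Let $Y$ be a loop with answer $c$ such that $Y^N$ contains a guard. To \emph{record} $Y$, the learner adds to the pool all suffixes of $Y^{2N^2}$ of length at least $N|Y|$.

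For the analysis we define a relation $\rho$ on points. Let $(q,p)\in\rho$ if the following conditions hold:
\begin{itemize}
\item $p$ is known and its rank has parity $c$;
\item some pool path $C$ that starts at the state of $q$ satisfies $qC=p$ and clears $q$.
\end{itemize}
The relation only grows, so it changes at most $M^2$ times. An \emph{epoch} is a maximal period of time in which it is constant. For a state $s$ and a word $w$ let
\[ B(s,w)=\{p \text{ at } s \mid (px,p)\in\rho \text{ for all prefixes } x \text{ of } w\}. \]
This set shrinks when $w$ is extended, and it grows with $\rho$.

The procedure $\Test(s,w)$, for $w\neq\epsilon$, asks the loops $(s,wC)$ for all pool paths $C$ from $sw$ to $s$. If none has answer $c$, it returns ``no''. Otherwise it takes one with answer $c$ and marks $w$ and the guard of $C$. It shortens this loop, records the result, and returns ``yes''. In this case it also provides the shortened loop, which starts with $w$.

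\begin{lemma}\label{lem:test}
\begin{enumerate}[(a)]
\item After a loop $(s,Y)$ has been recorded, $B(s,Y^N)\neq\emptyset$.
\item If $B(s,w)\neq\emptyset$ before a call of $\Test(s,w)$, the result is ``yes''. If the result is ``yes'', then $B(s,w)\neq\emptyset$ after the call.
\end{enumerate}
\end{lemma}
\begin{proof}
For (a), take $p$ and $k$ from Lemma~\ref{lem:cycle}(a). For a prefix $x$ of $Y^N$ write $Y^{2kN}=xC$. Then $C$ is in the pool, $pxC=p$, and $C$ clears $px$ because $|C|\ge N|Y|$. So $p\in B(s,Y^N)$.

For (b), let $p\in B(s,w)$ and let $C$ witness $(pw,p)\in\rho$. Then $wC$ leads from $p$ to $p$ and clears $p$, so its answer is $c$ by Lemma~\ref{lem:cycle}(b). The second claim follows from (a).
\end{proof}

Within an epoch, $\Test(s,w)$ thus decides whether $B(s,w)$ is nonempty. This is a union of at most $N$ regular languages with small DFAs, one for each point at $s$. The union itself may need an exponentially large DFA. We therefore look for a prefix $h$ after which the remaining points behave alike.

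\medskip
A \emph{component} is created from a loop $(s,v)$ with answer $c$, called its \emph{seed}. The learner records the seed, with the guard $v^N$ of generation $0$, and sets $h=v^N$. It then starts a \emph{run} of Angluin's algorithm, in which the membership query for $x$ is answered by $\Test(s,hx)$.

We use the variant from \cite{RS93}. It keeps a prefix-closed set $S$ of words with pairwise different rows, and a set $E$ of columns that contains $\epsilon$. It closes the table and builds a DFA with state set $S$. Given a counterexample $x$, it tests $tx''$ for each factorization $x=x'x''$, where $t\in S$ is the state reached by $x'$. It finds two consecutive factorizations with different results and adds the shorter suffix to $E$. If all answers come from one language, this produces a new state.

The run \emph{fails} if $|S|$ reaches $M+2$, or if a counterexample does not produce a new state. At that moment $|S|,|E|\le M+2$. The learner then picks $x$ uniformly among the words $te$ with $t\in S$, $e\in E$ and table entry ``yes''. It replaces $h$ by $hx$ and starts a new run.

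By Lemma~\ref{lem:test}, $B(s,h)$ is nonempty at all times. In particular, the entry for $\epsilon$ is always ``yes''.

\begin{lemma}\label{lem:fail}
Let $\sigma\ge1$ be an integer, $K=N(M^2+1)+1$, and $F=M^2+K(M+2)^2\sigma$. The probability that a component fails more than $F$ times is at most $Ke^{-\sigma}$. This holds conditioned on any history before its creation.
\end{lemma}
\begin{proof}
At most $M^2$ runs contain a change of $\rho$. Consider a failed run that lies within one epoch. Its answers are those of the language $\{x\mid B(s,hx)\neq\emptyset\}$, so it failed with $M+2$ different rows.

Let $p\in B(s,h)$. The language $L_p=\{x\mid p\in B(s,hx)\}$ has a DFA with at most $M+1$ states. This DFA tracks the point $phx$ and moves to a sink when $(phx,p)\notin\rho$. So $L_p$ disagrees with some entry for $t\in S$ and $e\in E$. It agrees with all entries ``no''. Hence there is an entry ``yes'' with $p\notin B(s,hte)$. It follows that the random choice makes $B(s,h)$ strictly smaller with probability at least $(M+2)^{-2}$, whatever happened before.

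Within an epoch $B(s,h)$ never grows, so it shrinks at most $N$ times per epoch and fewer than $K$ times in total. If there are more than $F$ failures, split the first $K(M+2)^2\sigma$ failures of runs within one epoch into $K$ consecutive groups of equal size. In one of the groups the set never shrinks. For each group this has probability at most $e^{-\sigma}$.
\end{proof}

The current DFA of a component defines a transition system $\Hy$. It is the part of the product of $\Fr$ and the DFA that is reachable from the pair of $sh$ and the initial state, using only accepting states of the DFA. It has at most $(M+1)|\Fr|$ states and a homomorphism to $\Fr$, so it is again a frame. The component \emph{covers} a loop $(s',v)$ of $\Fr$ if some state of $\Hy$ over $s'$ can read $v^\omega$.

It remains to deal with a loop $(s,v)$ with answer $c$ that no component covers. Creating a new component each time would not give a bound on their number. The following procedure, called \emph{insertion}, first tries to connect the loop to an existing component.

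For each component with a seed $(s,v_0)$ at the same state and with current prefix $h$, ask all loops
\[ h\,C\,v_0^N\,v^{M+1+j}\,C'\,h\,C, \tag{$**$} \]
where $0\le j<N$, and $C$ and $C'$ are pool paths from $sh$ to $s$ and from $s$ to $s$, respectively. If no such loop has answer $c$, create a new component with seed $(s,v)$.

Otherwise take a loop with answer $c$. Mark its prefix $h$ and the factor $v^{M+1}$. Also mark the guard of $C'$ or of the final $C$, choosing one of highest generation. Shorten the loop and record the result. It starts with $hyv^{M+1}$, where $|y|<M$ and $shy=s$.

\begin{lemma}\label{lem:insert}
\begin{enumerate}[(a)]
\item If an insertion does not create a component, then some prefix of $yv^{M+1}$ is a counterexample for the DFA of the component in question.
\item At most $M^2+M(M^2+1)$ components are created by insertions.
\end{enumerate}
\end{lemma}
\begin{proof}
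(a) If $\Hy$ could read $yv^{M+1}$ from its initial state, then a state over $s$ would repeat between the copies of $v$, and the component would cover $(s,v)$. Since $\Fr$ can read this word from $sh$, the DFA rejects one of its prefixes $x$. By Lemma~\ref{lem:test}, $B(s,hx)\neq\emptyset$ and $\Test(s,hx)$ returns ``yes''.

(b) The \emph{anchors} of a component with seed $(s,v_0)$ are the points $pv_0^N$ with $p\in B(s,h)$. They are $v_0$-periodic. The set of anchors is always nonempty, and it does not grow within an epoch.

Suppose that $a=pv_0^N$ is an anchor at the start of the insertion of $(s,v)$, and that $av^k=a$ with $1\le k\le N$. Let $C$ witness $(ph,p)\in\rho$. Since $v_0^N$ is a prefix of $h$, there is also a witness $C'$ for $(a,p)\in\rho$. Choose $j<k$ such that $k$ divides $M+1+j$. Then $(**)$ leads from $p$ to $p$ and clears $p$. Its answer is $c$, and no component is created.

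At most $M^2$ insertions contain a change of $\rho$. Consider the components created by insertions that lie entirely within one fixed epoch. When one of them is created with seed $(s,v)$, no anchor at $s$ of an earlier one is $v$-periodic, and this remains true during the epoch. All anchors of the new component are $v$-periodic points at $s$. So at the end of the epoch these components have pairwise disjoint, nonempty sets of anchors, and there are at most $M$ of them.
\end{proof}

The next lemma is the purpose of the shortening procedure. Its bound does not depend on the number of operations performed.

\begin{lemma}\label{lem:length}
Let $W$ bound the lengths of all words passed to $\Test$, of all prefixes $h$, and of $v^{M+N+1}$ for all inserted loops $v$. Then all pool paths, and all loops asked in tests and insertions, have length polynomial in $N$, $M$ and $W$.
\end{lemma}
\begin{proof}
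Let $\ell_i$ be the largest length of a guard of generation at most $i$ that is ever used. Guards of generation $0$ come from seeds, so $\ell_0\le W$. A recorded loop is a seed or consists of at most $N$ short blocks. Hence a pool path of generation at most $i$ has length at most $2N^3(2W+\ell_i+3M)$.

Consider an input of Lemma~\ref{lem:search} whose guard has generation $i$. If it has the form $z'^{N+1}$, its length is at most $2\ell_i$. Otherwise it consists of at most three pool paths of generation at most $i$, and at most $4W$ further letters. So $\ell_{i+1}$ is polynomial in $N$, $M$, $W$ and $\ell_i$. Since $i\le d/2$ and $d$ is fixed, the claim follows.
\end{proof}

\section{The learning algorithm}\label{sec:alg}

In this section we combine the components into a hypothesis. For $d=1$ the hypothesis consists of $\R$ and a set of components for the frame $\R$. A positive counterexample is inserted, and a negative one refutes the DFA of a component.

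In general, the learner keeps a tree whose root is $\R$. Let $\Fr$ be the transition system of a node at depth $l<d$. The children of this node are components for the frame $\Fr$ and the value $c=(l+1)\bmod2$, and they share one pool. When a component processes a counterexample, its descendants and their pools are discarded.

The hypothesis is the ranked system formed by the disjoint union of the transition systems of all nodes. Ranks are given by depth, and the homomorphisms along the tree are composed. Starting with the root alone, the learner repeats the following steps.
\begin{enumerate}
\item Translate the hypothesis by Lemma~\ref{lem:ranked} and ask an equivalence query. Stop if it is confirmed.
\item Let $l$ be the rank of the counterexample $uv^\omega$ in the hypothesis, and let $\Fr$ be a node of depth $l$ that witnesses this rank. Replace $(u,v)$ by $(uv^i,v^k)$ with $i<N$ and $k\le|\Fr|$, such that $v$ becomes a loop at a state $s$ of $\Fr$ over the state of $\R$ reached by $u$. Add $u$ to $U$ and ask $(s,v)$. The answer is $(l+1)\bmod2$.
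\item If $l<d$, then no child of $\Fr$ covers $(s,v)$, by the definition of $l$. Insert this loop. This creates a component or gives a counterexample to one.
\item If $l=d$, find a counterexample for a component by Lemma~\ref{lem:climb} below, and let that component process it.
\end{enumerate}
As explained in Section~\ref{sec:loops}, a conflict interrupts these steps and starts a new phase.

\begin{lemma}\label{lem:climb}
In step 4, at most $d$ calls of $\Test$ yield a counterexample for $\Fr$ or for a component above it in the tree.
\end{lemma}
\begin{proof}
Start with $z=v$ at depth $i=d$. In general, $z$ is a loop with answer $(i+1)\bmod2$ in the transition system $\Hy$ of a component at depth $i$. Let this component have prefix $h$ and a seed at $s_0$. Let $y$ be a shortest word from the initial state of $\Hy$ to the state of $z$. Then the DFA accepts $yz^N$.

Call $\Test(s_0,hyz^N)$ in the frame of the parent. If the result is ``no'', then $yz^N$ is a counterexample. Otherwise the test provides a loop of the parent that has answer $i\bmod2$ and contains $z^N$. If $i>1$, continue with this loop at depth $i-1$.

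If all $d$ tests returned ``yes'', we would obtain an alternating sequence of length $d+1$ whose last answer is $1$. This contradicts Lemma~\ref{lem:alt}.
\end{proof}

\begin{theorem}\label{thm:ranked}
For fixed $d$, a language accepted by a ranked system with $N_0$ vertices can be learned in expected time polynomial in $N_0$, $|\Sigma|$ and $m$. The expected number of equivalence queries is polynomial in $N_0$.
\end{theorem}
\begin{proof}
First assume that a bound $N\ge N_0$ is given. We abort if some component fails more than $F$ times, where $F$ is as in Lemma~\ref{lem:fail} and $\sigma$ is chosen below.

\medskip
\emph{Number of rounds.} The root has at most $N$ states. A component for a frame with $P$ states has at most $(NP+1)P$ states. Since the depth is at most $d$, all values of $M$ are polynomial in $N$. A component processes at most $(F+1)(M+2)$ counterexamples. Between two of them it receives polynomially many children, by Lemma~\ref{lem:insert}. There are at most $N$ phases. By induction on the depth, the total number of components ever created is polynomial in $N$ and $\sigma$.

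Each round of steps 1--4 ends a phase, creates a component, or passes a counterexample to a component. So the number of rounds is polynomial in $N$ and $\sigma$ as well. Choose $\sigma=\kappa N$ for a sufficiently large constant $\kappa$ that depends only on $d$. By Lemma~\ref{lem:fail} and a union bound over the components, the probability of aborting is at most $1/2$. If the learner does not abort, it stops with a confirmed hypothesis.

\medskip
\emph{Lengths of words.} All inserted loops come from step 2, so their lengths are polynomial in $N$ and $m$. Let $\lambda_i$ bound the lengths of the counterexamples passed to components at depth $i$. Each failure extends $h$ by at most $M+2+\lambda_i$ letters. Hence the quantity $W$ in Lemma~\ref{lem:length} is, for these components, polynomial in $N$, $m$ and $\lambda_i$, provided that $\lambda_i$ also bounds all words $yz^N$ tested at depth $i$ in Lemma~\ref{lem:climb}.

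Counterexamples from insertions have length at most $M+(M+1)|v|$. The words $yz^N$ at depth $d$ are polynomial in $N$ and $m$. At depth $i<d$, the loop $z$ is provided by a test for a component at depth $i+1$. By Lemma~\ref{lem:length}, its length is polynomial in $N$, $m$ and $\lambda_{i+1}$. Downward induction on $i$ now bounds all lengths by a polynomial in $N$ and $m$.

\medskip
\emph{Running time.} The number of tests and insertions is polynomial in $N$, $|\Sigma|$ and $m$. Each of them records at most one loop, so the pools have polynomial size. By Lemma~\ref{lem:search}, polynomially many loops are asked. Therefore $U$, the number of membership queries and the total time are polynomial.

\medskip
\emph{Unknown size.} Run the algorithm with $N=1,2,3,\dots$ in turn. Also abort an attempt as soon as one of the guarantees proved above is seen to fail. This is the case if $\R$ has more than $N$ states, a search or test does not have its guaranteed outcome, a generation exceeds $d/2$, or too many components are created. With these checks, the bounds on rounds, lengths and time hold for every $N$, because they then follow from the construction alone. Each attempt with $N\ge N_0$ succeeds with probability at least $1/2$, conditioned on the earlier attempts. So an attempt with $N\ge N_0$ is started with probability at most $2^{N_0-N}$, and the expected cost is polynomial.
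\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\medskip
We close with the setting of \cite{LS22}, in which there is also an unknown set $D$ of don't care words. Membership queries for words in $D$ return ``don't care''. Equivalence is only required outside $D$, and counterexamples are taken from outside $D$.

\begin{corollary}
Fix $d$ and $e$. Let $L$ and $D$ be accepted by chains of lengths $d$ and $e$ and of total size $n$. Then a chain that agrees with $L$ outside $D$ can be learned in expected time polynomial in $n$, $|\Sigma|$ and $m$.
\end{corollary}
\begin{proof}
Take the product of ranked systems for $L$ and $D$. Give a pair of vertices with ranks $i$ and $j$ the rank $2(i(e+1)+j)$, increased by one if $i$ is odd and $j$ is even. These ranks are increasing in the lexicographic order on $(i,j)$. So the rank of a word in the product is determined in the same way by its ranks in the two factors, and the product accepts $L\setminus D$.

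Run the algorithm of Theorem~\ref{thm:ranked} for this language, reading ``don't care'' as ``no''. Every counterexample of the teacher is a counterexample for $L\setminus D$. Stop when the teacher confirms a hypothesis.
\end{proof}

In contrast to the result for weak automata in \cite{LS22}, the right-congruence of $D$ can be arbitrary. On the other hand, the size of a chain for $D$ enters the bound, and the output need not be minimal among the automata that agree with $L$ outside $D$.

\section{Conclusion}\label{sec:concl}

Minimal history-deterministic co-Büchi automata can be learned in expected polynomial time from membership and equivalence queries. So the pairing of efficient minimization and efficient active learning, known for DFAs and weak automata, also holds for a class that contains all deterministic co-Büchi automata and is exponentially more succinct. Through chains, the result covers every fixed level of the parity hierarchy. We have made no attempt to optimize the polynomials.

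Two questions remain open. The first is whether randomization can be avoided. It is used in a single place, the choice of the extension of $h$ after a failed run. The second is whether there is a polynomial bound that is uniform in $d$, for chains or at least for deterministic parity automata. In our algorithm, each level of the tree and each generation of guards increases the degree of the polynomial.

\begin{thebibliography}{99}
\bibitem{AE25} B.~Abu Radi and R.~Ehlers. Characterizing the polynomial-time minimizable $\omega$-automata. arXiv:2504.20553, 2025.
\bibitem{AK22} B.~Abu Radi and O.~Kupferman. Minimization and canonization of GFG transition-based automata. \emph{Logical Methods in Computer Science} 18(3), 2022.
\bibitem{Ang87} D.~Angluin. Learning regular sets from queries and counterexamples. \emph{Information and Computation} 75(2):87--106, 1987.
\bibitem{AAF20} D.~Angluin, T.~Antonopoulos and D.~Fisman. Strongly unambiguous Büchi automata are polynomially predictable with membership queries. In \emph{CSL}, 2020.
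\bibitem{AF16} D.~Angluin and D.~Fisman. Learning regular omega languages. \emph{Theoretical Computer Science} 650:57--72, 2016.
\bibitem{BLLS25} L.~Bohn, Y.~Li, C.~Löding and S.~Schewe. Saturation problems for families of automata. In \emph{ICALP}, 2025.
\bibitem{CLW26} A.~Casares, C.~Löding and I.~Walukiewicz. Layered automata: A canonical model for automata over infinite words. arXiv:2601.15940, 2026.
\bibitem{Ehl26} R.~Ehlers. How concise are chains of co-Büchi automata? arXiv:2603.19806, 2026.
\bibitem{ES22} R.~Ehlers and S.~Schewe. Natural colors of infinite words. In \emph{FSTTCS}, 2022.
\bibitem{KS15} D.~Kuperberg and M.~Skrzypczak. On determinisation of good-for-games automata. In \emph{ICALP}, 2015.
\bibitem{LST24} Y.~Li, S.~Schewe and Q.~Tang. Angluin-style learning of deterministic Büchi and co-Büchi automata. In \emph{IJCAI}, 4506--4514, 2024.
\bibitem{LS22} C.~Löding and M.~P.~Stachon. On minimization and learning of deterministic $\omega$-automata in the presence of don't care words. \emph{Fundamenta Informaticae} 189(1), 2022.
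\bibitem{LW25} C.~Löding and I.~Walukiewicz. Minimal history-deterministic co-Büchi automata: Congruences and passive learning. In \emph{LICS}, 2025. Long version: arXiv:2505.14304.
\bibitem{MP95} O.~Maler and A.~Pnueli. On the learnability of infinitary regular sets. \emph{Information and Computation} 118(2):316--326, 1995.
\bibitem{MO22} J.~Michaliszyn and J.~Otop. Learning infinite-word automata with loop-index queries. \emph{Artificial Intelligence} 307:103710, 2022.
\bibitem{RS93} R.~L.~Rivest and R.~E.~Schapire. Inference of finite automata using homing sequences. \emph{Information and Computation} 103(2):299--347, 1993.
\bibitem{Sch10} S.~Schewe. Beyond hyper-minimisation: minimising DBAs and DPAs is NP-complete. In \emph{FSTTCS}, 2010.
\bibitem{Wag79} K.~Wagner. On $\omega$-regular sets. \emph{Information and Control} 43(2):123--177, 1979.
\end{thebibliography}

\end{document}
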